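\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\QCS}{{\rm QCS}_2}

\begin{document}
\title{Recognizing resource states of measurement-based quantum computing\\
is PSPACE-complete, and QCS$_2$-complete under efficient control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A state is a resource for measurement-based quantum computing if adaptive single-qubit measurements on it can produce the outputs of the desired circuits. Morimae proved that deciding whether a state fails to be a resource for a given set of circuits is QCMA-hard, placed this problem in a quantum analogue of $\Pi_2$, and asked for its exact complexity. We give two completeness results. If the classical control is unrestricted, the problem is PSPACE-complete. This holds even when the set consists of all circuits of a given size, so that the difficulty lies in the state alone, and even when the measurement order and the output qubits can be chosen adaptively. If the control is a probabilistic circuit whose size is prescribed up to a polynomial, the problem is complete for $\QCS$, symmetric alternation with a quantum verifier. This class contains QCMA, coQCMA and ${\rm P}^{\rm NP}$, and the hardness result applies to Morimae's original formulation.
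\end{abstract}
\maketitle

In measurement-based quantum computing~\cite{RB}, all entanglement is supplied in advance by a resource state. The computation consists of single-qubit measurements, whose bases a classical controller chooses from earlier outcomes. Cluster states, AKLT states and some tensor-network states support universal computation in this way~\cite{RB,AKLT,TN}, whereas almost all states do not~\cite{Random}. Universality is often proved by exhibiting measurements that turn the candidate into a cluster state~\cite{VdN,Chen}. How difficult is it to tell whether such measurements exist?

Morimae~\cite{Morimae} formalized this question as the problem NONUNIVERSALITY, whose input is a state and a set of unitaries. He proved that it is QCMA-hard and that it lies in the class now called ${\rm QC}\Pi_2$~\cite{QCPH}, and he asked for better bounds or a completeness result. We know of no later improvement of either bound. His reduction takes $\ket{0\cdots0}$ as the candidate and puts all the difficulty into the unitaries. It therefore also leaves open whether universality in the ordinary sense is hard to recognize. The closest other results concern graph states: convertibility by local Clifford gates and Pauli measurements is NP-complete~\cite{DHW}, and necessary conditions are known for general measurements~\cite{VHL}.

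Here we determine the complexity both with and without a limit on the controller. Without a limit, the problem is PSPACE-complete, already for ordinary universality. With an efficient controller, it is complete for the quantum-verifier analogue of the class ${\rm S}_2^{\rm P}$~\cite{S2}. We say that a promise problem is in $\QCS$ if there are uniformly generated polynomial-size quantum circuits $V_x$, with classical inputs $z,y\in\{0,1\}^w$, for which the following holds.
\begin{itemize}
\item For a yes-instance $x$, some $z$ makes $V_x$ accept with probability at least $2/3$ for every $y$.
\item For a no-instance $x$, some $y$ makes $V_x$ accept with probability at most $1/3$ for every $z$.
\end{itemize}
Repetition lowers the error to $2^{-r}$, for any polynomial $r$, without changing $w$. The class is closed under complement and lies in ${\rm QC}\Sigma_2\cap{\rm QC}\Pi_2$. It contains QCMA, coQCMA and ${\rm S}_2^{\rm P}\supseteq{\rm P}^{\rm NP}$~\cite{S2}.

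Both reductions entangle a good resource state with many auxiliary registers. The good state is recovered if the registers can be measured without learning anything about it, and we arrange that this amounts to winning a game. If the game cannot be won, every strategy learns so much that only polynomially many terms of the superposition survive. Two underlying ideas are old. An uninformative measurement on an environment can be undone~\cite{GW}, and a choice of basis can serve as the input to a passive state, as in conjugate coding and one-time memories~\cite{OTM}. Our games are games against nature~\cite{Pap}.

{\it Measurement-based quantum computing}.---
A {\it strategy} on an $N$-qubit state $\ket\Psi$ is a decision tree. Each internal node measures a new qubit in an orthonormal basis. At each leaf $n$ qubits remain, and a product $v_\tau$ of single-qubit unitaries is applied to them. We identify a leaf $\tau$ with the product $\ket\tau$ of the basis vectors observed on the way to it. The output is
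\[
\rho=\sum_\tau v_\tau\langle\tau\ket\Psi\bra\Psi\tau\rangle v_\tau^\dagger .
\]
Its trace distance $D$ from a pure target $\ket\omega$ and its fidelity $F=\bra\omega\rho\ket\omega$ satisfy
\begin{equation}
1-F\le D\le\sqrt{1-F}.\label{FD}
\end{equation}
Since $F$ is linear in $\rho$, an upper bound on $F$ for all strategies also covers random choices of strategy.

In the {\it standard model}, that of Ref.~\cite{Morimae}, the qubits $1,\dots,N-n$ are measured in this order. All strategies that we construct are standard. Our impossibility proofs allow the order to be adaptive. We call a strategy {\it free} if it may also decide adaptively which $n$ qubits to leave and how to arrange them.

Let $\mathcal U=\{U_y\}_{y\in\{0,1\}^w}$ be a set of $n$-qubit unitaries. A {\it controller} $\Lambda$ assigns a strategy to each label $y$. It has size $s$ if a Boolean circuit of size $s$ computes the next basis, or the final correction, from $y$, the outcomes so far, and random bits drawn at the start. We write $D(\Lambda,y)$ and $F(\Lambda,y)$ for the distance and fidelity between its output and $U_y\ket{0^n}$.

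{\it The problem}.---
An instance of NONUNIVERSALITY consists of a circuit over $\{H,T,{\rm CNOT}\}$ preparing $\ket\Psi$, a Boolean circuit mapping $y$ to a gate list for $U_y$, and an integer $t\ge4$ in unary. Put $\epsilon=2^{-t}$. The cases to be distinguished are:
\begin{itemize}
\item YES: every controller $\Lambda$ has a label $y$ with $D(\Lambda,y)\ge1-\epsilon$.
\item NO: some controller $\Lambda$ has $D(\Lambda,y)\le\epsilon$ for all $y$.
\end{itemize}
In the {\it unrestricted} version, all controllers count. In the {\it efficient} version, the input also contains a unary budget $s$, larger than $N+w$ and than a suitable constant. Then NO refers to controllers of size at most $s$, and YES to those of size at most $s^3$. This slack reflects the fact that ``polynomial time'' fixes no exponent. It is used only for the upper bound.

\medskip\noindent{\bf Theorem 1.} {\it The unrestricted version is PSPACE-complete. It remains so when $\mathcal U$ is the set of all $n$-qubit circuits with at most $n^2$ gates, whether or not free strategies are allowed.}

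\medskip\noindent{\bf Theorem 2.} {\it The efficient version is $\QCS$-complete. It is hard even if NO instances must have a deterministic controller of size $s$ and YES instances must defeat controllers of every size.}

\medskip
Reference~\cite{Morimae} treats a controller as an efficient algorithm with a description of polynomial length. By its second sentence, Theorem 2 raises the lower bound for exactly that problem from QCMA to $\QCS$. Theorem 1 does not conflict with the ${\rm QC}\Pi_2$ upper bound, which relies on the short description. In both reductions, $t\ge4$ can be any polynomial in the length of the instance $x$ being reduced.

{\it Proof: tests}.---
We first encode Boolean conditions in quantum states. For bits $b,m$, let
\[
\ket{b,m}=\big(\ket0+i^b(-1)^m\ket1\big)/\sqrt2 .
\]
Thus $b=0$ is the $X$ basis, $b=1$ is the $Y$ basis, and $m$ is the outcome. We {\it round} an arbitrary basis to the nearer of these two, and label its vectors $m=0,1$ accordingly, breaking ties in a fixed way. A strategy that measures all of $M$ qubits then has one leaf for each $m\in\{0,1\}^M$, and each leaf has a {\it record} $(b,m)$.

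A {\it test} is an $M$-qubit state $\phi$, and we put $P_\phi(\tau)=|\langle\tau\ket\phi|^2$. The {\it overlap} of a family $\Phi$ of tests is
\[
\ov(\Phi)=\sup\sum_\tau\min_{\phi\in\Phi}P_\phi(\tau),
\]
where the supremum is over strategies that measure all $M$ qubits in an adaptive order. Adding tests cannot increase it.

Call a leaf {\it $\eta$-balanced} if $0<\max_\phi P_\phi(\tau)\le(1+\eta)\min_\phi P_\phi(\tau)$. Suppose that $|\Phi|\le d$ and that a strategy achieves $\sum_\tau\min_\phi P_\phi=1-\delta$. Then $\sum_\tau(\max-\min)\le\sum_\phi\sum_\tau(P_\phi-\min)\le d\delta$. An unbalanced leaf has $\min\le(\max-\min)/\eta$. Hence
\begin{equation}
\sum_{\tau\ {\rm balanced}}\min_\phi P_\phi(\tau)\ge1-\delta(1+d/\eta).\label{bal}
\end{equation}

We use five kinds of {\it local tests}. Qubits that are not mentioned are in $\ket0$, and $S=T^2$. If $\ket\tau=\bigotimes_j(\ket0+e^{i\theta_j}\ket1)/\sqrt2$, direct expansion gives $P_\phi(\tau)=2^{-M}(1+f)$, with $f$ as listed.
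\begin{itemize}
\item[(a)] $\ket{0^M}$, $\ket{1^M}$, and $X_j\ket{0^M}$ for each $j$. Here $f=0$, and there is no condition.
\item[(b)] $\ket+$ on qubit $j$. Here $f=\cos\theta_j$. The condition is $b_j=1$.
\item[(c)] $(S^c\otimes S^{c'})(\ket{00}+i\ket{01}+i\ket{10}+\ket{11})/2$ on $j,j'$, for bits $c,c'$. Here
\[
f=\cos(\theta_j-c\pi/2)\cos(\theta_{j'}-c'\pi/2).
\]
The condition is $(b_j,b_{j'})\ne(c,c')$.
\item[(d)] $(\ket{000}+i\ket{111})/\sqrt2$ on $j,j',j''$. Here $f=\sin(\theta_j+\theta_{j'}+\theta_{j''})$. The condition is $b_j\oplus b_{j'}\oplus b_{j''}=0$.
\item[(e)] $(T\otimes T)(\cos\vartheta\ket0\ket+-i\sin\vartheta\ket1\ket-)$ on $j,j'$, with $2\vartheta=\arccos(1/\sqrt3)$. Here
\[
f=\sqrt{1/3}\,\cos(\theta_{j'}-\pi/4)+\sqrt{2/3}\,\cos(\theta_j-\pi/4)\sin(\theta_{j'}-\pi/4).
\]
The condition is $b_{j'}=m_j$.
\end{itemize}
At the angles $\theta_j=b_j\pi/2+m_j\pi$, we have $f=0$ if the condition holds and $|f|\ge\sqrt{2/3}$ otherwise. To see this for (e), note that $\cos(\theta_j-\pi/4)=(-1)^{m_j}/\sqrt2$ for both values of $b_j$. So $f=\sqrt{2/3}\sin\theta_{j'}$ if $m_j=0$, and $f=\sqrt{2/3}\cos\theta_{j'}$ if $m_j=1$. In particular, on a leaf $\bigotimes_j\ket{b_j,m_j}$ that satisfies its condition, a local test has amplitude $2^{-M/2}$ times an efficiently computable phase.

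Call a family {\it anchored} if it contains all tests (a) and the qubits are grouped into pairs, each carrying both tests (c) with $c\ne c'$. It may contain arbitrary further states.

\medskip\noindent{\bf Lemma 1.} {\it There are absolute constants $\eta_0,c_0>0$ such that, for every anchored family, the following holds. Every leaf has $\min_\phi P_\phi(\tau)\le2^{-M}$. If $\tau$ is $\eta$-balanced with $\eta\le\eta_0$, then each factor of $\tau$ is within $c_0\eta$ of its rounding on the Bloch sphere, and the record satisfies the condition of every local test in the family.}

\medskip\noindent{\it Proof.} We have $P_{0^M}(\tau)P_{1^M}(\tau)\le4^{-M}$, which gives the first claim. For balanced $\tau$, write the $j$th factor as a multiple of $\ket0+\varrho_je^{i\theta_j}\ket1$ with $\varrho_j\ge0$. Comparing $X_j\ket{0^M}$ with $\ket{0^M}$ gives $\varrho_j=1+O(\eta)$.

For a test of type (b)--(e), the ratio $P_\phi/P_{0^M}$ is a polynomial of bounded degree and bounded coefficients in at most three $\varrho_j$. It equals $1+f$ when these are all $1$. Balance therefore gives $f=O(\eta)$. For a pair $j,j'$ this says that $\cos\theta_j\sin\theta_{j'}$ and $\sin\theta_j\cos\theta_{j'}$ are $O(\eta)$. One of $|\sin\theta_{j'}|$, $|\cos\theta_{j'}|$ is at least $1/\sqrt2$, so $\theta_j$ is within $O(\eta)$ of a multiple of $\pi/2$. The same holds for $\theta_{j'}$. Thus every $f$ is $O(\eta)$ at the rounded angles, and so vanishes there if $\eta_0$ is small. \hfill$\square$

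\medskip
A {\it game} on $K$ sites is a circuit $W(b,m)$ of AND and NOT gates, with $b,m\in\{0,1\}^K$. The player repeatedly picks an unvisited site $j$, declares $b_j$, and receives a uniformly random bit $m_j$. The player wins if $W(b,m)=1$.

We turn $W$ into an anchored family $\Phi_W$ of polynomial size, representing each wire of $W$ by the basis bit of a qubit.
\begin{itemize}
\item[1.] Take one qubit for each site. Add another whose basis bit is tied to $m_j$ by a test (e).
\item[2.] For a NOT gate, add an output qubit and two tests (c) that forbid equal basis bits.
\item[3.] For an AND gate with input bits $b_1,b_2$, add three qubits with basis bits $o,o_1,o_2$. Impose $b_1=o\oplus o_1$ and $b_2=o\oplus o_2$ by tests (d). Impose by tests (c) that at most one of $o,o_1,o_2$ is $1$. These conditions have a unique solution, and in it $o=b_1b_2$.
\item[4.] Put a test (b) on the output of $W$. Pair every qubit with a new one, and add the anchoring tests.
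\end{itemize}
All conditions can be met if and only if $W(b,m)=1$. In that case the bases of the added qubits are efficiently computable from the record on the sites, and their outcomes are irrelevant.

{\it Proof: amplification}.---
The next lemma shows that small deficits in overlap accumulate, however the measurements on different registers are interleaved.

\medskip\noindent{\bf Lemma 2.} {\it Let $\Xi_1,\dots,\Xi_J$, with $J\ge2$, be states that factorize over one common partition of the qubits into blocks. Suppose that on each of $R$ blocks the $J$ factors have overlap at most $1-\delta$. Then every free strategy that leaves $n$ qubits satisfies}
\[
\sum_\tau\min_j\|\langle\tau\ket{\Xi_j}\|^2\le\exp\Big(n-\frac{R\delta^2}{4J}\Big).
\]

\noindent{\it Proof.} We bound the sum of the geometric means $\gamma(\tau)$ of the $J$ probabilities, since $\min\le\gamma$.

First measure a single block completely, and let $\mu(\tau)$ be the arithmetic mean. Then $\sum_\tau\gamma\le\sum_\tau\mu=1$. Replacing the largest and smallest probabilities by their geometric mean leaves $\gamma$ unchanged, so
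\[
\mu-\gamma\ge(\sqrt{\max}-\sqrt{\min})^2/J\ge(\sqrt\mu-\sqrt{\min})^2/J .
\]
On each of the $R$ blocks, the triangle inequality in $\ell_2$ gives
\[
\sum_\tau(\sqrt\mu-\sqrt{\min})^2\ge(1-\sqrt{1-\delta})^2\ge\delta^2/4 .
\]
There, $\sum_\tau\gamma\le1-\delta^2/(4J)$.

Next measure all blocks completely. Define the value of a partly measured block as the supremum, over ways to finish measuring it, of the sum of its $\gamma$ over the resulting leaves. Give each node of the decision tree the product of the values of the blocks. A measurement changes only one factor. By the definition of that factor, the products at the two children sum to at most the product at the parent. At a leaf the product is $\gamma(\tau)$. Hence $\sum_\tau\gamma(\tau)\le(1-\delta^2/(4J))^R$.

Finally, suppose that $n$ qubits are left. For any qubit state $\rho$ and a uniformly random unit vector $\xi$,
\[
\mathbb E\ln\bra\xi\rho\ket\xi\ge\int_0^1\ln u\,du=-1 .
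\]
Equality holds for pure $\rho$, and the mixed case follows by concavity. Apply this to the $J$ conditional states of an unmeasured qubit at a leaf with $\gamma>0$. Some basis then has an outcome that retains at least $1/e$ of $\gamma$. Repeating this $n$ times extends the strategy to a complete one and loses at most a factor $e^n$. \hfill$\square$

\medskip
We also need two standard facts. The first is the collision bound of universal hashing~\cite{CW}.

\medskip\noindent{\bf Fact A.} {\it Suppose that a random map into $B\ge2$ values sends any two of $L$ given strings to the same value with probability at most $1/B+1/L$. Then their images miss some value with probability at most $2B^2/L$.}

\medskip
Indeed, the fraction of the $L^2$ ordered pairs that collide has mean at most $1/B+2/L$. It is always at least $1/B$, and it is at least $1/(B-1)\ge1/B+1/B^2$ when a value is missed. Markov's inequality applied to the excess over $1/B$ gives the claim.

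The second expresses the large entanglement width of the $k\times k$ cluster state $\ket{C_k}$~\cite{VdN}.

\medskip\noindent{\bf Fact B.} {\it Let $k$ be even. If a vector $\xi$ has Schmidt rank at most $\chi$ across some bisection of the $k^2$ qubits, then $|\langle C_k\ket\xi|^2\le\chi2^{-k/4}\|\xi\|^2$.}

\medskip
If two rows lie wholly on opposite sides, every column meets both sides. Otherwise one side contains no whole row, and at least $k/2$ rows meet both sides. In either case there are crossing edges in at least $k/4$ parallel, pairwise nonadjacent lines. They give an identity submatrix of the adjacency matrix across the cut. A graph state whose cut matrix has binary rank $h$ has $2^h$ equal Schmidt coefficients~\cite{HEB}, and the claim follows.

{\it Proof: PSPACE-hardness}.---
Every language $A\in{\rm PSPACE}$ has a public-coin interactive proof with perfect completeness and soundness error at most $1/8$~\cite{IP}. After padding, the prover and the verifier send single bits alternately. For an instance $x$, define a game whose sites $2j-1$ and $2j$ represent round $j$. The prover's bit is $b_{2j-1}$ and the verifier's coin is $m_{2j}$. The player wins if the verifier accepts and
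\begin{equation}
b_{2j}=m_1\oplus\cdots\oplus m_{2j-1}\quad\text{for all }j.\label{order}
\end{equation}

If $x\in A$, the player can visit the sites in order and always win. Let $x\notin A$. Consider the first time, if any, that an even site is visited while a site of smaller index is unvisited. Condition (\ref{order}) then involves a bit not yet drawn, so it fails with conditional probability $1/2$. The plays in which this never happens can be simulated by a prover, because each coin is requested only after the preceding messages are fixed. So the player wins with probability at most $1/2+1/8=5/8$.

List $\Phi_W$ as $\phi_q$, $q\in\{0,1\}^{\log_2d}$, repeating tests to make their number $d$ a power of two. A strategy that is fed uniformly random outcomes acts, through its record, as a randomized player. For $x\notin A$, Lemma 1 thus shows that at most $5/8$ of the $2^M$ leaves are $\eta_0$-balanced. Each contributes at most $2^{-M}$ to the left side of (\ref{bal}). Therefore
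\begin{equation}
\ov(\Phi_W)\le1-\delta,\qquad\delta=\frac{3}{8(1+d/\eta_0)}.\label{gap}
\end{equation}

We now build the state. Put $L=4d^2$. Take the least even $k$ with $16L2^{-k/4}\le\epsilon/4$, and set $n=k^2$. Let $\mathcal U$ be the set of all $n$-qubit circuits with at most $n^2$ gates. One of them prepares $\ket{C_k}$. Let
\[
\ket\Theta=\sum_{a\in\{0,1\}^\nu}g(a)\ket a
\]
be a brickwork state~\cite{BFK} of polynomial size on which an efficient controller realizes all of $\mathcal U$ in the standard model.

Let $\mathbb F$ be the smallest field of characteristic two with $|\mathbb F|\ge2\nu L$. Read $a$ as the coefficient list of a polynomial $a(\cdot)$ over $\mathbb F$. For a seed $\sigma=(\alpha,\beta)\in\mathbb F^2$, let $h_\sigma(a)$ be the first $\log_2d$ bits of $\beta a(\alpha)$. This map is $\mathbb F_2$-linear. Two distinct strings collide under a random seed with probability at most $1/d+\nu/|\mathbb F|$. By Fact A, any $L$ distinct strings are mapped onto all $d$ test indices by some seed.

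For an integer $R$ fixed below, define
\begin{equation}
\ket\Psi=\sum_ag(a)\ket{\Xi_a},\qquad
\ket{\Xi_a}=\ket a\otimes\bigotimes_\sigma\Big[\ket{\phi_{h_\sigma(a)}}\otimes\bigotimes_u\ket{u\cdot h_\sigma(a)}\Big]^{\otimes R}.\label{lock}
\end{equation}
Here $u$ ranges over $\{0,1\}^{\log_2d}$, and inner products are taken modulo two. We call the three kinds of factors the {\it data}, the {\it gadgets} and the {\it parity qubits}.

Controlled preparation of the tests gives a polynomial-size circuit for (\ref{lock}). We compile it into our gate set with error at most $\epsilon/4$~\cite{SK}, which changes each $D(\Lambda,y)$ by at most $\epsilon/4$. It is therefore enough to analyze the exact state. Work qubits end in $\ket0$ and affect none of the arguments.

Suppose that $x\in A$. Measure each gadget according to the winning player, and then measure its added qubits. For any outcomes, this multiplies the term $a$ by $2^{-M/2}e^{i\zeta(h_\sigma(a))}$, where the table $\zeta$ of $d$ real numbers is efficiently computable from the record. Fourier expansion gives
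\[
\zeta(q)={\rm const}+\sum_u\zeta_u\,(u\cdot q).
\]
Measure the corresponding parity qubit $u$ in the basis $(\ket0\pm e^{i\zeta_u}\ket1)/\sqrt2$. This cancels the $u$th term and leaves at most a sign $(-1)^{u\cdot h_\sigma(a)}$. Since $h_\sigma$ is linear, that sign is a known product of $Z$ operators on the data. The data are thus left in $\ket\Theta$ up to known Pauli operators, and every circuit in $\mathcal U$ can be realized. This is a NO instance.

Suppose that $x\notin A$, and fix any free strategy. Put $P_a(\tau)=\|\langle\tau\ket{\Xi_a}\|^2$, and let $\lambda(\tau)$ be the $L$th largest of these numbers. The states $\Xi_a$ factorize over gadgets and single qubits. For any $L$ distinct strings, there are $R$ gadgets on which all tests occur, so Lemma 2 applies with (\ref{gap}). Summing over all sets of $L$ strings gives
\[
\sum_\tau\lambda(\tau)\le2^{\nu L}\exp\Big(n-\frac{R\delta^2}{4L}\Big).
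\]
Write $\langle\tau\ket\Psi=\xi_\tau+\xi'_\tau$, where $\xi_\tau$ collects the fewer than $L$ terms with $P_a(\tau)>\lambda(\tau)$. By the Cauchy--Schwarz inequality and $\sum_a|g(a)|^2=1$,
\begin{equation}
\sum_\tau\|\xi'_\tau\|^2\le2^\nu\sum_\tau\lambda(\tau)\le\epsilon/8\label{tail}
\end{equation}
for a polynomially large $R$. In particular, $\sum_\tau\|\xi_\tau\|^2\le4$.

List the output qubits block by block and cut the list in the middle. At most one gadget is split. A local test entangles at most three qubits, so each term of $\xi_\tau$ has Schmidt rank at most two across this cut. Hence $v_\tau\xi_\tau$ has rank at most $2L$. By Fact B, the fidelity with $\ket{C_k}$ is
\begin{equation}
F\le2\sum_\tau|\bra{C_k}v_\tau\ket{\xi_\tau}|^2+2\sum_\tau\|\xi'_\tau\|^2\le16L2^{-k/4}+\epsilon/4\le\epsilon/2.\label{fid}
\end{equation}
By (\ref{FD}) this is a YES instance. PSPACE is closed under complement, so the hardness in Theorem 1 follows.

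{\it Proof: $\QCS$-hardness}.---
Two additions are needed. A test must run a quantum verifier, and the target must force the controller to give the label $y$ to that verifier.

Let $V_x$ be a $\QCS$ verifier with error $2^{-r}$, where $r\ge w+3$. Let $Q$ apply $V_x$, then apply $H$ to a fresh flag qubit if $V_x$ rejects, and then apply $V_x^\dagger$. We write $Q$ exactly over $\{H,T,{\rm CNOT}\}$. If $(z,y)$ is accepted with probability at least $1-2^{-r}$, then
\begin{equation}
\|Q\ket{z,y,0}-\ket{z,y,0}\|\le2^{-r/2}.\label{acc}
\end{equation}
If it is accepted with probability at most $2^{-r}$, the flag is found in $\ket-$ with probability at most $2^{-r}$.

We run $Q$ by the usual one-way construction~\cite{RB}. A {\it port} attaches a chain of two $\ket+$ qubits to a wire by $CZ$ gates, and the wire continues on the last qubit. Projecting the old qubit on $\ket{b,m}$ and the middle one on $\ket{0,m'}$ applies $\frac12X^{m'}Z^mS^{-b}$ to the wire. Start with all wires in $\ket0$. On each of the $2w$ input wires apply $H$, two ports, and $H$. Then apply $Q$, with a port after every $T$ gate. Call the resulting unmeasured state $\ket{\Gamma_+}$, and put $\ket{\Gamma_-}=Z_{\rm flag}\ket{\Gamma_+}$.

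The {\it pattern for $(z,y)$} is the following strategy on these qubits.
\begin{itemize}
\item At both ports of an input wire, set $b$ to the input bit. This works because $HS^{-2}H=X$.
\item At a port after a $T$ gate, set $b=1$ exactly when the Pauli byproduct on that wire contains $X$. This works because $S^{-1}TX=e^{-i\pi/4}XT$.
\item Set $b=0$ on all other qubits, measuring the final wires last.
\end{itemize}
Before the last measurements on $\Gamma_+$, the wires hold $EQ\ket{z,y,0}$, with a factor $1/2$ for each port. Here $E$ is a Pauli operator times a phase, both efficiently computable.

The sites of the new game are the qubits of $\Gamma_\pm$ and $4w$ further sites $(p,c,\ell)$, with $1\le p\le w$ and $c,\ell\in\{0,1\}$. The predicate $W$ checks that the record on $\Gamma_\pm$ follows the pattern for the pair $(z,y')$ read from the input ports. It also checks that
\begin{equation}
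b_{p,c,0}=b_{p,c,1}=1\ \Longrightarrow\ y'_p=c\qquad\text{for all }p,c.\label{switch}
\end{equation}
The {\it switch test} $(p,c)$ has two versions, and version $\ell$ is the test (b) on site $(p,c,\ell)$. We index $\Phi_W$, the two states $\Gamma_\pm$ padded with $\ket0$ qubits, and the $2w$ switch tests by $q\in\{0,1\}^{\log_2d}$. Let $\Phi^y$ consist of $\Phi_W$, $\Gamma_\pm$, and both versions of each switch test $(p,y_p)$. Then $|\Phi^y|\le d$.

\medskip\noindent{\bf Lemma 3.} {\it If $V_x$ accepts $(z,y)$ with probability at most $2^{-r}$ for every $z$, then $\ov(\Phi^y)\le1-\delta$ with $\delta=\Omega(1/(dM))$.}

\medskip\noindent{\it Proof.} Fix a strategy, and let $\eta$ be a small constant times $1/M$. By Lemma 1 and (\ref{switch}), the record of a balanced leaf follows the pattern for $(z,y)$, for some $z$ that may depend on the leaf.

Keep the decision tree, but replace each basis that is within $c_0\eta$ of its rounding by that rounding. With suitable phases, doing this on one level of the tree changes the unitary $\sum_m\ket m\bra{\tau_m}$ by $O(\eta)$ in operator norm. The outcome distribution of any state therefore changes by $O(M\eta)\le1/8$ in $\ell_1$ norm. The formerly balanced leaves are now exactly $\bigotimes_j\ket{b_j,m_j}$.

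Let $\Gamma_\pm$ have $K'$ qubits before padding. Each outcome string $m'$ on these qubits occurs at $2^{M-K'}$ leaves. At a formerly balanced leaf, the other qubits contribute a factor $2^{-(M-K')}$ to the probability, and the bases on the $K'$ qubits are a function $b(z,m')$. Hence
\[
\sum_{\tau\ {\rm balanced}}\min_\pm P_{\Gamma_\pm}(\tau)\le\frac14+\sum_z\sum_{m'}\min_\pm|\langle b(z,m'),m'\ket{\Gamma_\pm}|^2 .
\]
For fixed $z$, the flag outcome corrected by $E$ identifies the sign, except with probability $2^{-r}$ under either state. So the inner sum is at most $2^{1-r}$, and the right side is at most $1/4+2^{w+1-r}\le1/2$. Now apply (\ref{bal}). \hfill$\square$

\medskip
Take $L=16wd^2$ and choose $k$ from $L$ as before. The data now consist of $2w$ registers $a_{p,c}$, with $\ket\Theta=\ket{C_k}^{\otimes2w}$. They are the output qubits, so $n=\nu=2wk^2$. The unitary $U_y$ prepares $\ket{C_k}$ on each register $(p,y_p)$ and leaves the others in $\ket{0\cdots0}$. We choose $\mathbb F$ as before and make four changes to (\ref{lock}).
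\begin{itemize}
\item[1.] A seed has a third component $\beta'\in\mathbb F$. Let $\ell^{p,c}_\sigma(a)$ be the first bit of $\beta'a_{p,c}(\alpha)$.
\item[2.] When $h_\sigma(a)$ selects the switch test $(p,c)$, the gadget holds version $\ell_\sigma^{p,c}(a)$.
\item[3.] Each gadget also has parity qubits holding $u\cdot h_\sigma(a)\oplus\ell_\sigma^{p,c}(a)$ for all $u,p,c$.
\item[4.] One more factor $\ket a$, a copy of the data, is appended to $\ket{\Xi_a}$.
\end{itemize}

Suppose that $x$ is a yes-instance with witness $z$. The controller has $z$ built in. Given $y$, it measures the copies of the registers $(p,y_p)$ in the $X$ basis, which causes only $Z$ byproducts. It measures the other copies in the $Z$ basis. It thereby learns each $a_{p,1-y_p}$, and hence the versions of the switch tests $(p,1-y_p)$ in every gadget.

On each gadget it follows the pattern for $(z,y)$. It sets $b=1$ on both sites of each switch $(p,y_p)$. On each switch $(p,1-y_p)$ it sets $b=1$ only on the site of the known version. This satisfies $W$ and the condition of every switch test that can occur.

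By (\ref{acc}), the states $\Gamma_\pm$ are within $2^{-r/2}$ of unit vectors whose amplitudes on the leaves of the pattern have equal moduli and efficiently computable phases. These vectors are obtained by replacing $Q\ket{z,y,0}$ with $\ket{z,y,0}$ in the amplitudes. Substituting them in all gadgets moves $\ket\Psi$ by at most $R|\mathbb F|^32^{-r/2}$.

After the substitution, each gadget contributes a constant modulus times a phase. The phase is a sum of functions of the pairs $(h_\sigma,\ell_\sigma^{p,c})$, so the parity qubits cancel it as before. Pauli corrections then give $U_y\ket{0^n}$. The number $R$ chosen below, and hence $R|\mathbb F|^3$, is polynomial in $|x|$, $t$ and $r$. A polynomial $r$ therefore makes the substitution error at most $\epsilon/4$. Computing the angles to polynomially many bits costs at most another $\epsilon/4$. The controller is deterministic, and we let $s$ be a polynomial bound on its size that is valid for all $z$. This is a NO instance.

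Suppose instead that $x$ is a no-instance, refuted by $y$, and fix any strategy for this label. For each $p$, consider the numbers
\[
\max\{P_a(\tau):a_{p,y_p}=a'\},\qquad a'\in\{0,1\}^{k^2}.
\]
Let $\lambda_p(\tau)$ be the $L$th largest of them, and put $\lambda(\tau)=\min_p\lambda_p(\tau)$. There is a tuple of $wL$ strings, all with $P_a(\tau)\ge\lambda(\tau)$, which contains for each $p$ some $L$ strings with distinct values on register $(p,y_p)$.

Two such strings collide under $(h_\sigma,\ell_\sigma^{p,y_p})$ with probability at most $1/(2d)+2\nu/|\mathbb F|$. By Fact A, the $L$ strings miss one of the $2d$ values with probability at most $1/(2w)$. Some seed thus works for all $p$ at once, and on its $R$ gadgets the tuple produces every state of $\Phi^y$. Lemmas 2 and 3, summed over all such tuples, give
\[
\sum_\tau\lambda(\tau)\le2^{\nu wL}\exp\Big(n-\frac{R\delta^2}{4wL}\Big).
\]
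Define $\xi_\tau$ and $\xi'_\tau$ by the threshold $\lambda(\tau)$ as before. Then (\ref{tail}) again holds for a polynomial $R$.

The strings in $\xi_\tau$ take fewer than $L$ values on the register $(p,y_p)$ that attains $\lambda(\tau)$. Contract $v_\tau\xi_\tau$ with the target on all other registers. The result is a sum of fewer than $L$ product vectors and has norm at most $\|\xi_\tau\|$. Fact B gives $F\le\epsilon/2$, as in (\ref{fid}). This is a YES instance for controllers of every size. Since $\QCS$ is closed under complement, the hardness in Theorem 2 follows.

{\it Upper bounds}.---
By (\ref{FD}), a NO instance has a controller with $F\ge15/16$ for all $y$. In a YES instance, each admissible controller has a label with $F\le2\epsilon\le1/8$.

An unrestricted controller can treat each label separately, so it suffices to estimate
\[
\min_y\ \max_{u_1}\sum_{m_1}\cdots\max_{u_{N-n}}\sum_{m_{N-n}}\ \max_v\big|\bra{0^n}U_y^\dagger v\,\langle\tau\ket\Psi\big|^2,
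\]
where $\ket\tau=\bigotimes_ju_j\ket{m_j}$ and $v$ is a product unitary. Restricting every single-qubit unitary to a net of mesh $1/(100N)$ changes this value by at most $1/50$. Each amplitude is a sum over paths and can be computed to exponential precision in polynomial space. The recursion has polynomial depth. Free strategies only add maximizations over qubit indices. The problem is therefore in PSPACE, and Theorem 1 is proved.

For the efficient version we use mixed strategies of small support~\cite{LY}, as Fortnow, Impagliazzo, Kabanets and Umans did for classical succinct games~\cite{FIKU}. Consider the zero-sum game with payoff $F(\Lambda,y)$, in which the maximizer picks a controller of size at most $s$ and the minimizer picks a label.

In a YES instance its value is at most $1/4$. Otherwise, sample $O(w+1)$ controllers from an optimal mixture, taking their number to be a power of two. By Hoeffding's inequality and a union bound, some sample has average fidelity above $1/8$ for every $y$. Choosing one of its members at random is a controller of size $O((w+1)s)\le s^3$, a contradiction.

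By the minimax theorem, some distribution of labels holds every controller of size at most $s$ to average fidelity at most $1/4$. There are $2^{O(s\log s)}$ such controllers. Sampling again gives a list of $O(s\log s)$ labels on which each of them has average fidelity at most $0.3$.

The verifier receives a controller from one prover and a list from the other, and reads malformed strings as fixed defaults. It picks a random $y$ from the list, runs the controller on $\ket\Psi$, applies $U_y^\dagger$, and accepts if all qubits are $0$. In a NO instance, some controller is accepted with probability at least $15/16$ against every list. In a YES instance, some list holds the acceptance probability to at most $0.3$ against every controller. These margins absorb the error of compiling the rotations. The complement of the problem, and hence the problem itself, is in $\QCS$. This proves Theorem 2.

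The last argument uses the controller's random bits and the slack in its size. For deterministic controllers with an exact size limit, we obtain $\QCS$-hardness but no upper bound better than the ${\rm QC}\Pi_2$ of Ref.~\cite{Morimae}. We also leave open whether Theorem 1 holds for states prepared by constant-depth circuits on a lattice.

\end{document}
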